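\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\mathbb{T}^3}}
\newcommand{\Qc}{\overline{\mathcal{Q}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{A short proof of the Oseen-Frank $\Gamma$-limit\\ of a non-local mean-field free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
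We give a short proof of Taylor's theorem that a non-local mean-field free energy
$\Gamma$-converges, for large samples, to an elastic energy of Oseen-Frank type. The proof covers
periodic domains, and Lipschitz domains with thick boundary conditions and electrostatic
interactions. Compactness and the lower bound are read off from the Fourier symbol of the
interaction. The symbol also shows that the non-local energy never exceeds its local limit, so the
upper bound only requires us to meet the boundary condition. We do this by folding a collar of the
boundary, which keeps the order parameter exactly in the set of ground states. The kernel may be
singular and anisotropic, and our hypotheses on it are weaker than the original ones.
\end{abstract}
\noindent\textbf{\textit{Keywords:}} Liquid crystals, Mean-field free energy, Oseen-Frank,
Gamma convergence, Fourier symbol

\section{Introduction}

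Mean-field theories of ordered media weigh the entropy of molecular orientations against an
attraction between pairs of molecules. For a separable pair potential, a sample occupying
$\frac1\e\Omega$ is described by an order parameter $b:\Omega\to\Qc\subset\R^k$, with rescaled
free energy
\begin{equation}\label{eqMeanField}
\frac1{\e^2}\int_\Omega\psi_s(b(x))\,dx
-\frac1{2\e^5}\int_\Omega\int_\Omega K\left(\frac{x-y}{\e}\right)b(x)\cdot b(y)\,dy\,dx .
\end{equation}
Here $\psi_s$ is the entropic potential and $K$ is a matrix-valued kernel. Theories of Oseen-Frank
type instead confine $b$ to the set $\M$ of bulk ground states, and assign it the energy
\begin{equation}\label{eqElastic}
\frac14\int_\Omega L\nabla b\cdot\nabla b\,dx .
\end{equation}
The main theorem of Taylor \cite{Taylor} identifies \eqref{eqElastic} as the $\Gamma$-limit of
\eqref{eqMeanField}, up to additive constants, when $b$ is prescribed in a thin layer at
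$\partial\Omega$. An electrostatic term may be added to both energies. Canevari and Taylor
\cite{CT} later built on this theorem to obtain stronger convergence of minimisers. Our aim is to
prove it by a simpler argument. All comparisons with \cite{Taylor} refer to the arXiv version of
March 2017.

The closest precursor is the work of Liu and Wang \cite{LW} on minimisers and critical points in
the one-constant case. They obtain compactness from Plancherel's theorem, for smooth radial scalar
kernels whose Fourier transform satisfies an assumed inequality. Davoli, Di Fratta and Pagliari
\cite{DDP} use the Fourier symbol to find pointwise limits of scalar energies of
Bourgain-Brezis-Mironescu type \cite{BBM}. For the general $\Gamma$-convergence theory of such
energies, which we shall not need, see \cite{Ponce,AABPT}. The use of the symbol is thus not new,
and neither is the folding of Sobolev maps with a common trace, for which see Van Schaftingen
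\cite[Section 2]{VS}. Our contribution is to show that these two devices give the whole of
Taylor's theorem.

The proof in \cite{Taylor} obtains compactness from a mollifier adapted to $K$ and an inequality
for iterated convolutions. It obtains the two bounds from separate analyses of difference
quotients, one of them through a weak limit in six variables and the Stone-Weierstrass theorem.
Here a single lemma on the symbol replaces all of these steps. On bounded domains, one identity
replaces three remainder estimates, and an explicit fold replaces a Vitali covering and harmonic
replacement. No result of \cite{Taylor} is used. Apart from textbook analysis, we quote only the
existence of a collar for a Lipschitz boundary.

\subsection{Summary of the paper}

Section \ref{secPeriodic} treats the torus $\T=\R^3/2\pi\Z^3$, where the interaction is diagonal
in the Fourier basis. Its symbol lies below that of the elastic energy, converges to it, and
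penalises high frequencies. These three facts give the limsup inequality, the liminf inequality
and compactness respectively (Theorem \ref{thmPeriodic}).

In Section \ref{secBounded} we place $\Omega$ in the torus and require $b$ to equal a datum $b_0$
outside a set $\Omega_\e\subset\Omega$. We write $\E$ for the electrostatic energy, and $\G'_\e$
for the sum of \eqref{eqMeanField} and $\E$. The main result, stated in full as Theorem
\ref{thmBounded}, is the following.

\begin{theorem}
Under Assumptions \ref{assKernel}, \ref{assDomain} and \ref{assTail} there are constants $m_\e$
such that $\G'_\e-m_\e$ $\Gamma$-converges in $L^2$ to
\[
\frac14\int_\T L\nabla b\cdot\nabla b\,dx+\E(b),
\]
defined on those $b\in W^{1,2}$ with values in $\M$ in $\Omega$ and equal to $b_0$ outside
$\Omega$. Sequences of bounded energy are relatively compact in $L^2$, and the electrostatic
potentials converge strongly in $W^{1,2}$.
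\end{theorem}

Remarks \ref{remReading} and \ref{remExhaustion} explain two misprints and one implicit hypothesis
in the original statement.

\subsection{Definitions and assumptions}

For a real symmetric matrix $B$ and $v\in\mathbb{C}^k$ we write $B[v]=Bv\cdot\bar v$.
Inequalities between matrices are meant as quadratic forms. The letters $c,C$ denote positive
constants independent of $\e$.

\begin{assumption}\label{assKernel}\leavevmode
\begin{enumerate}
\item $K$ is a measurable map from $\R^3$ to the symmetric non-negative $k\times k$ matrices,
$\int_{\R^3}(1+|z|^2)|K(z)|\,dz<\infty$, and $K_0=\int_{\R^3}K(z)\,dz$ is positive definite.
\item $\Qc\subset\R^k$ is compact and convex, and $\psi_s:\Qc\to\R\cup\{+\infty\}$ is lower
semicontinuous and not identically $+\infty$.
\end{enumerate}
\end{assumption}

In \cite{Taylor}, $K$ is even and $gI\le K\le MgI$, where $g\ge0$ is integrable, has finite second
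moment and is bounded away from zero on an open set. This implies item 1. The potential used there
is continuous in a bounded open convex set $\mathcal Q$ and tends to $+\infty$ at its boundary
\cite{TaylorEntropy}, so it satisfies item 2.

Define the bulk potential, its ground states and the elastic tensor by
\[
\psi(v)=\psi_s(v)-\tfrac12K_0[v]-c_0,\qquad \M=\psi^{-1}(0),\qquad
L\eta\cdot\eta=\int_{\R^3}K(z)[\eta z]\,dz\quad(\eta\in\R^{k\times3}),
\]
where $c_0$ is chosen so that $\min\psi=0$. We work in $X=L^2(\T,\Qc)$ with the strong topology,
and identify functions on $\T$ with periodic functions on $\R^3$. The non-local and local elastic
energies are
\[
I_\e(b)=\frac1{4\e^2}\int_\T\int_{\R^3}K(z)[b(x)-b(x-\e z)]\,dz\,dx,\qquad
I_0(b)=\frac14\int_\T L\nabla b\cdot\nabla b\,dx,
\]
with $I_0(b)=+\infty$ if $b\notin W^{1,2}(\T,\R^k)$. Substituting $y=x-\e z$ and summing over
periods turns $I_\e$ into the double integral against the periodised kernel used in \cite{Taylor}.

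Recall that $F_\e\overset\Gamma\to F$ on $X$ if $\liminf F_\e(b_\e)\ge F(b)$ whenever $b_\e\to b$,
and every $b$ has a recovery sequence $b_\e\to b$ with $\limsup F_\e(b_\e)\le F(b)$. The second
condition is trivial when $F(b)=+\infty$.

\section{Periodic domains}\label{secPeriodic}

\subsection{The symbol and compactness}

For $\xi\in\R^3$ define the symmetric matrices
\[
S(\xi)=\frac12\int_{\R^3}\big(1-\cos(z\cdot\xi)\big)K(z)\,dz,\qquad
S_0(\xi)=\frac14\int_{\R^3}(z\cdot\xi)^2K(z)\,dz .
\]

\begin{lemma}\label{lemSymbol}
There is $c>0$ such that $c\min(|\xi|^2,1)I\le S(\xi)\le S_0(\xi)$ for all $\xi$. Moreover
$S(\xi)=S_0(\xi)+o(|\xi|^2)$ as $\xi\to0$.
\end{lemma}
\begin{proof}
Since $0\le\frac12s^2-(1-\cos s)\le\min(s^2,s^4)$ and $K\ge0$,
\[
0\le S_0(\xi)-S(\xi)\le|\xi|^2\left(\int_{\R^3}|K(z)||z|^2\min(1,|z|^2|\xi|^2)\,dz\right)I .
\]
The integral tends to zero with $\xi$ by dominated convergence. Only the lower bound remains.

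For $v\ne0$ we have $K(z)[v]>0$ on a set of positive measure. For $\xi\ne0$ the functions
$1-\cos(z\cdot\xi)$ and $z\cdot\xi$ vanish only on null sets. Hence $S(\xi)$ and $S_0(\xi)$ are
positive definite for $\xi\neq0$, and by homogeneity $S_0(\xi)\ge c|\xi|^2I$. The function
$\lambda_{\min}(S(\xi))/\min(|\xi|^2,1)$ is therefore continuous and positive on
$\R^3\setminus\{0\}$, and has positive liminf at $0$. It also has a positive limit at infinity,
where $S\to\frac12K_0$ by the Riemann-Lebesgue lemma. So its infimum is positive.
\end{proof}

Let $\hat b(n)$, $n\in\Z^3$, be the coefficients of $b$ in the orthonormal basis
$(2\pi)^{-3/2}e^{in\cdot x}$. Let $P_\e$ be the projection onto the modes $|n|\le1/\e$.

\begin{proposition}\label{propEstimates}
For $b,b_\e\in X$ the following hold.
\begin{enumerate}
\item $I_\e(b)\le I_0(b)$.
\item If $b_\e\to b$ in $L^2$, then $I_0(b)\le\liminf_{\e\to0}I_\e(b_\e)$.
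\item $\|\nabla P_\e b\|_2^2+\e^{-2}\|b-P_\e b\|_2^2\le CI_\e(b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Parseval's identity in $x$ for each fixed $z$. Using $|1-e^{-is}|^2=2(1-\cos s)$ and
Tonelli's theorem, we get
\[
I_\e(b)=\sum_{n\in\Z^3}\e^{-2}S(\e n)[\hat b(n)],\qquad
I_0(b)=\sum_{n\in\Z^3}S_0(n)[\hat b(n)] .
\]
The second formula also holds for $b\notin W^{1,2}$, as $S_0(n)\ge c|n|^2I$ makes the series
diverge. By Lemma \ref{lemSymbol},
\[
c\min(|n|^2,\e^{-2})I\le\e^{-2}S(\e n)\le S_0(n),\qquad
\lim_{\e\to0}\e^{-2}S(\e n)=S_0(n).
\]
The upper bound gives 1 and the lower bound gives 3. If $b_\e\to b$ then
$\hat b_\e(n)\to\hat b(n)$ for each $n$, so 2 is Fatou's lemma for series.
\end{proof}

\begin{corollary}[Compactness]\label{corCompact}
Let $U\subset\T$ be measurable, $\e_j\to0$ and $b_j\in X$. If
$I_{\e_j}(b_j)+\e_j^{-2}\int_U\psi(b_j)\,dx$ is bounded, then a subsequence of $b_j$ converges in
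$L^2$ to some $b\in W^{1,2}(\T,\Qc)$ with $b\in\M$ almost everywhere in $U$.
\end{corollary}
\begin{proof}
As $\Qc$ is bounded, Proposition \ref{propEstimates}(3) shows that $P_{\e_j}b_j$ is bounded in
$W^{1,2}$ and that $b_j-P_{\e_j}b_j\to0$ in $L^2$. By Rellich's theorem a subsequence of $b_j$
converges in $L^2$ and almost everywhere to some $b\in W^{1,2}(\T,\Qc)$. Since $\psi\ge0$ is lower
semicontinuous, Fatou's lemma gives $\int_U\psi(b)\le\liminf\int_U\psi(b_j)=0$.
\end{proof}

\subsection{The $\Gamma$-limit}

Let $\F_\e(b)=\e^{-2}\int_\T\psi(b)\,dx+I_\e(b)$. Let $\F=I_0$ on $W^{1,2}(\T,\M)$, and
$\F=+\infty$ elsewhere in $X$.

\begin{theorem}\label{thmPeriodic}
Under Assumption \ref{assKernel}, $\F_\e\overset\Gamma\to\F$ on $X$. If $\e_j\to0$ and
$\F_{\e_j}(b_j)$ is bounded, then a subsequence of $b_j$ converges in $L^2$ to an element of
$W^{1,2}(\T,\M)$.
\end{theorem}
\begin{proof}
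Compactness is Corollary \ref{corCompact} with $U=\T$. If $b_\e\to b$ and
$\liminf\F_\e(b_\e)<\infty$, it follows that $b\in W^{1,2}(\T,\M)$, and Proposition
\ref{propEstimates}(2) gives the liminf inequality. For $b\in W^{1,2}(\T,\M)$ we have
$\F_\e(b)=I_\e(b)\le I_0(b)$, so the constant sequence is a recovery sequence.
\end{proof}

\section{Bounded domains with electrostatic interactions}\label{secBounded}

\subsection{The model and assumptions}

\subsubsection{Admissible functions}

Let $\Omega$ be a Lipschitz domain with $\overline\Omega\subset(0,2\pi)^3$, and let
$b_0\in W^{1,2}(\Omega,\M)$. We fix an extension $b_0\in W^{1,2}(\T,\Qc)$, for instance a Sobolev
extension followed by the nearest-point projection onto $\Qc$. Given measurable sets
$\Omega_\e\subset\Omega$, the admissible classes before and after the limit are
\begin{align*}
\A_\e&=\{b\in X: b=b_0\text{ a.e. in }\T\setminus\Omega_\e\},\\
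\A&=\{b\in W^{1,2}(\T,\Qc): b\in\M\text{ a.e. in }\Omega,\ b=b_0\text{ a.e. in }\T\setminus\Omega\}.
\end{align*}

\begin{assumption}\label{assDomain}
Each compact subset of $\Omega$ is contained in $\Omega_\e$ for all sufficiently small $\e$.
\end{assumption}

\begin{assumption}\label{assTail}
There are numbers $0<\delta_\e\le d(\Omega_\e,\partial\Omega)$ such that
\[
\tau_\e:=\frac1{\e^2}\int_{|z|\ge\delta_\e/\e}|K(z)|\,dz\to0\qquad\text{as }\e\to0 .
\]
\end{assumption}

In \cite{Taylor} the layer $\Omega\setminus\Omega_\e$ has width of order $\e^\alpha$, with
$0<\alpha<1$, and $|K(z)|\le C|z|^{-p}$ for large $z$, with $(1-\alpha)(p-3)>2$. Both assumptions
then hold, with $\tau_\e=O(\e^{(1-\alpha)(p-3)-2})$.

\subsubsection{Electrostatic interactions}

Let $A$ be a continuous map from $\Qc$ to the symmetric positive definite $3\times3$ matrices, and
let $\phi_0\in W^{1,2}(\Omega)$. For $b\in X$ set
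\[
\E(b)=\max_{\phi\in\phi_0+W^{1,2}_0(\Omega)}-\frac12\int_\Omega A(b)\nabla\phi\cdot\nabla\phi\,dx .
\]
Since $\Qc$ is compact, $cI\le A\le CI$. So there is a unique maximiser $\Phi_b$, the weak
solution of $\operatorname{div}(A(b)\nabla\Phi_b)=0$ with boundary values $\phi_0$. Comparison with
$\phi_0$ gives $-C\le\E\le0$. The next fact is standard (\cite{Taylor} takes it from
\cite[Appendix A]{CD}), and we include its proof.

\begin{lemma}\label{lemElectro}
If $b_j\to b$ in $X$, then $\Phi_{b_j}\to\Phi_b$ in $W^{1,2}(\Omega)$ and $\E(b_j)\to\E(b)$.
\end{lemma}
\begin{proof}
Testing both equations with $w_j=\Phi_{b_j}-\Phi_b\in W_0^{1,2}(\Omega)$ gives
\[
\int_\Omega A(b_j)\nabla w_j\cdot\nabla w_j\,dx
=\int_\Omega\big(A(b)-A(b_j)\big)\nabla\Phi_b\cdot\nabla w_j\,dx .
\]
Thus $\|\nabla w_j\|_2\le C\|(A(b)-A(b_j))\nabla\Phi_b\|_2$. This tends to zero by dominated
convergence, since $A(b_j)$ is bounded and converges in measure to $A(b)$. Poincar\'e's inequality
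gives the first claim. Also $A(b_j)\nabla\Phi_{b_j}\to A(b)\nabla\Phi_b$ in $L^2$, which gives the
second.
\end{proof}

We can now define the energies. With $K^\e(z)=\e^{-3}K(z/\e)$, set
\begin{align*}
\G'_\e(b)&=\frac1{\e^2}\int_\Omega\psi_s(b)\,dx
-\frac1{2\e^2}\int_\Omega\int_\Omega K^\e(x-y)b(x)\cdot b(y)\,dy\,dx+\E(b)&&(b\in\A_\e),\\
\G_\e(b)&=\frac1{\e^2}\int_\Omega\psi(b)\,dx+I_\e(b)+\E(b)&&(b\in\A_\e),\\
\G(b)&=I_0(b)+\E(b)&&(b\in\A),
\end{align*}
each extended by $+\infty$ to the rest of $X$. The bulk term of $\G_\e$ may equally be integrated
over $\Omega_\e$, because $\psi(b_0)=0$ in $\Omega$.

\subsection{$\Gamma$-convergence}

We first compare the physical energy $\G'_\e$ with $\G_\e$.

\begin{proposition}\label{propEquivalent}
There are constants $m_\e$ such that $\G'_\e=\G_\e+m_\e+R_\e$ on $\A_\e$, with $|R_\e|\le C\tau_\e$.
\end{proposition}
\begin{proof}
Let $Y=[0,2\pi)^3$ and $\Sigma=(Y\times\R^3)\setminus(\Omega\times\Omega)$. Expanding the square
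and using periodicity,
\[
\e^2I_\e(b)=\frac12\int_YK_0[b]\,dx-\frac12\int_Y\int_{\R^3}K^\e(x-y)b(x)\cdot b(y)\,dy\,dx .
\]
By the definition of $\psi$, it follows that for $b\in\A_\e$
\[
\e^2\G'_\e(b)=\e^2\G_\e(b)+c_0|\Omega|-\frac12\int_{Y\setminus\Omega}K_0[b_0]\,dx
+\frac12\iint_\Sigma K^\e(x-y)b(x)\cdot b(y)\,dy\,dx .
\]
So the stated identity holds with $m_\e=\G'_\e(b_0)-\G_\e(b_0)$ and
\[
R_\e(b)=\frac1{2\e^2}\iint_\Sigma
\big(K^\e(x-y)b(x)\cdot b(y)-K^\e(x-y)b_0(x)\cdot b_0(y)\big)\,dy\,dx .
\]
The integrand vanishes unless $x$ or $y$ lies in $\Omega_\e+2\pi\Z^3$. If this happens and
$|x-y|<\delta_\e$, then both points lie in the same translate of $\Omega$. That translate is
$\Omega$ itself because $x\in Y$, so $(x,y)\notin\Sigma$. Hence only pairs with
$|x-y|\ge\delta_\e$ contribute, and $|R_\e|\le C\tau_\e$ because $\Qc$ is bounded.
\end{proof}

A recovery sequence must equal $b_0$ in the boundary layer. Interpolating between $b$ and $b_0$
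would leave $\M$, at a cost weighted by $\e^{-2}$. We change the independent variable instead.

We use the collar theorem for bounded Lipschitz domains (\cite[Theorem 2.3]{Licht}, based on
\cite{LV}). It provides a bi-Lipschitz embedding $\Psi:\partial\Omega\times[-1,1]\to\R^3$ with
$\Psi(y,0)=y$, such that $\Psi(y,t)\in\Omega$ for $t>0$ and $\Psi(y,t)\notin\overline\Omega$ for
$t<0$. (For smooth $\Omega$ these are the usual normal coordinates.) After rescaling $t$, the
image lies in $(0,2\pi)^3$. The sets $N_r=\Psi(\partial\Omega\times(-r,r))$ are open by invariance
of domain. They decrease to the null set $\partial\Omega$, so $|N_r|\to0$ as $r\to0$.

\begin{lemma}[Folding]\label{lemFold}
For each $b\in\A$ there are $b^r\in\A$, $0<r<\frac14$, such that $b^r=b_0$ outside a compact
subset of $\Omega$, and $b^r\to b$ in $W^{1,2}(\T,\R^k)$ as $r\to0$.
\end{lemma}
\begin{proof}
Write $(y,t)$ for the point $\Psi(y,t)$. Set $b^r=b$ outside $U=\{0<t<4r\}$, and in $U$ let
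\[
b^r(y,t)=\begin{cases}
b_0(y,t)&0<t\le r,\\
b_0(y,3r-2t)&r<t\le\frac32r,\\
b(y,2t-3r)&\frac32r<t\le3r,\\
b(y,t)&3r<t<4r.
\end{cases}
\]
Thus $b^r$ follows $b_0$ inwards, retraces it to its boundary values, and sets out again along $b$.
It takes values in $\M$ almost everywhere in $\Omega$, and equals $b_0$ outside the compact set
$\overline\Omega\setminus N_r\subset\Omega$.

To check its regularity, let $\sigma(t)$ equal $-t$ on $[0,r]$, $2t-3r$ on $[r,3r]$, and $t$ on
$[3r,4r]$. Define $T_1,T_2:U\to N_{4r}$ by $T_1(y,t)=(y,|\sigma(t)|)$ and
$T_2(y,t)=(y,\sigma(t))$. Since $b-b_0$ vanishes outside $\Omega$,
\[
b^r=b_0\circ T_1+(b-b_0)\circ T_2\qquad\text{in }U .
\]
The functions $\sigma$ and $|\sigma|$ are continuous, with at most four affine pieces, of slopes
$\pm1$ or $\pm2$. So each $T_i$ is Lipschitz, and is bi-Lipschitz on each of at most four pieces
of $U$, with constants independent of $r$. In particular $|T_i^{-1}(E)|\le C|E|$ for Borel sets
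$E$. The chain rule then gives
\[
\|v\circ T_i\|_{W^{1,2}(U)}\le C\|v\|_{W^{1,2}(N_{4r})}
\]
for smooth $v$, and by density for all $v\in W^{1,2}(\T,\R^k)$. Hence $b^r\in W^{1,2}(U)$. Also
$b^r=b_0$ in $N_r$, and $b^r=b$ in the complement of the compact set $\{0\le t\le3r\}$. These three
open sets cover $\T$, so $b^r\in\A$. Finally,
\[
\|b^r-b\|_{W^{1,2}(\T)}=\|b^r-b\|_{W^{1,2}(U)}
\le C\big(\|b\|_{W^{1,2}(N_{4r})}+\|b_0\|_{W^{1,2}(N_{4r})}\big)\to0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thmBounded}
Under Assumptions \ref{assKernel} and \ref{assDomain} the following hold.
\begin{enumerate}
\item If $\e_j\to0$ and $\G_{\e_j}(b_j)$ is bounded, then a subsequence of $b_j$ converges in $L^2$
to an element of $\A$.
\item $\G_\e\overset\Gamma\to\G$ on $X$.
\item If $b_\e\to b$ in $X$, then $\Phi_{b_\e}\to\Phi_b$ in $W^{1,2}(\Omega)$.
\item If Assumption \ref{assTail} also holds, then 1 and 2 are true of $\G'_\e-m_\e$ in place of
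$\G_\e$.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\E$ is bounded, Corollary \ref{corCompact} applies with $U=\Omega$. The condition $b_j=b_0$
outside $\Omega$ passes to the limit, which proves 1.

Suppose that $b_\e\to b$ and $\liminf\G_\e(b_\e)<\infty$. Then $b\in\A$ by 1, and the liminf
inequality follows from $\psi\ge0$, Proposition \ref{propEstimates}(2) and Lemma \ref{lemElectro}.

For the limsup inequality, let $b\in\A$ and take $b^r$ from Lemma \ref{lemFold}. By Assumption
\ref{assDomain}, each $b^r$ lies in $\A_\e$ for all small $\e$. We may therefore let $r(\e)\to0$ so
slowly that $b_\e=b^{r(\e)}\in\A_\e$ for all small $\e$. Then $b_\e\to b$ in $W^{1,2}$ and
$\psi(b_\e)=0$ in $\Omega$, so Proposition \ref{propEstimates}(1) gives
\[
\G_\e(b_\e)=I_\e(b_\e)+\E(b_\e)\le I_0(b_\e)+\E(b_\e)\to\G(b).
\]
This proves 2. Item 3 is Lemma \ref{lemElectro}, and 4 follows from Proposition
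\ref{propEquivalent}.
\end{proof}

The integral over $\T\setminus\Omega$ in $I_0$ is constant on $\A$. Up to that constant, $\G$ is
the sum of \eqref{eqElastic} and $\E$ on maps in $W^{1,2}(\Omega,\M)$ with the trace of $b_0$. We
close with two remarks on the statement in \cite{Taylor}, neither of which is needed for the proof.

\begin{remark}\label{remReading}
We have corrected two misprints. First, some displays of \cite{Taylor} put $\frac12$ in front of
the non-local term, whereas the derivation there and the stated limit both require $\frac14$.
Second, the limit is printed with an extra term $\frac12\int_\Omega A(b)^{-1}D\cdot D$, where $D$
is the displacement field. This term equals $-\E(b)$, so it would cancel the electrostatic energy,
and it plays no part in the proof given there.

Note also that the recovery sequence in \cite[Section 3.2]{Taylor} alters $b$ only inside
$\Omega_\e$, so in general it does not lie in $\A_\e$. Lemma \ref{lemFold} repairs this step.
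\end{remark}

\begin{remark}\label{remExhaustion}
In \cite{Taylor} it is required that $\Omega_\e\to\Omega$, but the displayed hypotheses are only
$d(\Omega_\e,\partial\Omega)>\delta_\e$ and $c\e^\alpha<\delta_\e<C\e^\alpha$. We have read the
upper bound as a bound on the width of the layer, which implies Assumption \ref{assDomain}.
Without some such reading the theorem is false, even if $|\Omega\setminus\Omega_\e|\to0$.

Indeed, let $\gamma:[0,1]\to\M$ be a Lipschitz curve with $\gamma(0)\neq\gamma(1)$, and let
$b_0\equiv\gamma(0)$. Take a closed horizontal disc $\Delta\subset\Omega$, and remove the plate
$Z_\e=\Delta+[0,\e]e_3$ from $\Omega_\e$. Let $b=\gamma\circ\chi\in\A$, where
$\chi\in C_c^\infty(\Omega,[0,1])$ equals $1$ near $\Delta$. Suppose that $b_\e\to b$ with
$\G_\e(b_\e)$ bounded. By Proposition \ref{propEstimates}(3), $w_\e=P_\e b_\e-b$ is bounded in
$W^{1,2}$ and tends to zero in $L^2$. The trace inequality
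$\int_{\{x_3=s\}}|w|^2\le C\|w\|_2\|w\|_{W^{1,2}}$ then gives, for small $\e$,
\[
c\e\le\int_{Z_\e}|b_\e-b|^2\,dx\le2\|b_\e-P_\e b_\e\|_2^2+2\int_{Z_\e}|w_\e|^2\,dx=O(\e^2)+o(\e).
\]
This is a contradiction, so $b$ has no recovery sequence.
\end{remark}

\end{document}
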